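# Quasi-local energy loss without mean convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking energy is known to grow along a uniformly expanding null foliation, provided that every leaf is mean convex. The foliation does not preserve this condition, and without it the energy can decrease, even in flat space-time. Here the condition is removed, on any smooth expanding null hypersurface, assuming the dominant energy condition. Any cut enclosed by a weakly mean convex cut is shown to have a least such enclosure, its hull. Restricting the Hawking integral to the part of the cut touched by the hull gives an energy which agrees with Hawking's on mean convex cuts, and is non-decreasing along every uniformly expanding foliation, with an explicit flux bound. In particular, the Hawking energies of two mean convex leaves are ordered, whatever lies between them. Iterating the hull yields a canonical weak flow, with jumps, along which a non-negative Hawking energy is non-decreasing. On an asymptotically flat null hypersurface, with no smallness assumption, this flow exists for all time, and the hull energy of the luminosity spheres increases to the Bondi-Sachs energy.

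## I. Introduction

The loss of Bondi-Sachs energy [1–2] has a counterpart at finite distance. Following Hawking [3] and Eardley [4], Hayward [5] showed that the Hawking energy is non-decreasing outwards along uniformly expanding foliations by mean convex surfaces, these being surfaces whose null expansions have opposite signs. He deduced a positivity property, recovered the Bondi-Sachs formula as a limit, and conjectured that suitable foliations exist globally.

Existence has remained the weak point. In spatial directions the equations are forward-backward parabolic [6]. In a null direction the foliation is found simply by following the generators, but nothing keeps its leaves mean convex. Later extensions of the monotonicity theorem [6–8] retain a sign condition on the mean curvature vector of every leaf, and the monotone mass of Roesch [9] needs two convexity conditions on every leaf. Global results based on the growth of the Hawking energy along null hypersurfaces have concerned special situations, such as shear-free vacuum hypersurfaces [10] and perturbations of the Schwarzschild solution [11]. This contrasts with time-symmetric spatial hypersurfaces, where Huisken & Ilmanen [12] obtained a monotone flow for arbitrary data by letting surfaces jump to their minimising hulls.

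This article gives a corresponding theory for null hypersurfaces. The idea of jumping to a hull is borrowed from [12]. The hull itself has to be different, since area cannot be lowered by moving outwards along an expanding null hypersurface; it solves an obstacle problem for the transverse expansion. The other main ingredient is an identity for affine foliations due to Ludvigsen & Vickers [13] and Bergqvist [14], and developed by Mars & Soria [15]. There are two main results. The first is a monotonicity theorem which contains the null case of [5–6] and makes no convexity assumption on the leaves. The second is a global existence theorem for weak flows with monotone Hawking energy.

The hull is constructed in Section II. Section III contains the comparison, monotonicity and positivity theorems, and Section IV the weak flow. The limit at null infinity is taken in Section V. Section VI shows by example that the unmodified statements fail, and the scope of the results is discussed in the Conclusion.

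## II. Mean convex hulls

The space-time is smooth, four-dimensional and time-orientable, with signature $(-+++)$ and Einstein tensor $8\pi T$. The dominant energy condition is assumed throughout. Let $N$ be a smooth null hypersurface whose expansion vanishes nowhere, with a compact, connected, orientable cross-section $\Sigma$ of genus $\gamma$. Points $x\in\Sigma$ label the generators. Let $l$ be the null generator with unit expansion. Its direction is called *outward*, and may be to the future or to the past. Writing $l=\partial/\partial u$, with $u=0$ on $\Sigma$, identifies $N$ with an open subset of $\Sigma\times\mathbb R$ meeting each generator in an interval.

Fix $q>2$. A *cut* is a function $w\in W^{2,q}(\Sigma)\subset C^1(\Sigma)$ whose graph $u=w(x)$ lies in $N$. Its area element is $dA=e^w d\mu$, where $d\mu$ is that of $\Sigma$. The uniformly expanding foliation through $w$ therefore consists of the cuts $w+s$, with $s$ constant on each leaf.

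A cut has a metric $h$, Ricci scalar $\mathcal R$, Laplacian $\Delta$, and a second null normal $k$ with $g(l,k)=-2$. The shear $\sigma$ and twist $\eta$ are defined by $\nabla_Yl=\frac12Y+\sigma(Y)+\eta(Y)l$ for tangent vectors $Y$. The expansion of $k$ is written $-X$, so that $X=X[w]$ is the squared norm of the mean curvature vector. The energy condition gives
$$\kappa:=|\sigma|^2+8\pi T(l,l)\ge0,\qquad T(l,k)\ge0.\tag{1}$$
Here $\kappa$ is a function on $N$, independent of the cut, and the Raychaudhuri equation reads $\nabla_ll=(\frac12+\kappa)l$.

Let a subscript $0$ refer to the level surfaces of $u$. If $Y$ is tangent to a level surface, then $Y+Y(w)l$ is tangent to the cut $w$. Hence
$$k=k_0+2\,\mathrm{grad}\,w+|dw|^2l,\qquad \eta=\eta_0+\kappa\,dw-\sigma(dw),\tag{2}$$
with the gradient taken along the level surface and all coefficients evaluated at $(x,w(x))$. Putting $\chi=\frac12h+\sigma$, the second fundamental form along $k$ is
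$$\tilde\chi=\tilde\chi_0+2\mathcal D^2w+|dw|^2\chi-4\,dw\odot(\chi(dw)-\eta_0)+(1+2\kappa)\,dw\otimes dw,$$
where $\mathcal D$ is the connection of the level surface and $\odot$ the symmetrised product; cf. [9] for the affine version. Taking the trace and using $\Delta w=\mathrm{tr}\,\mathcal D^2w-2\sigma(dw,dw)$ gives
$$X[w]=X_0-2\Delta w-4\eta_0\cdot dw-2\kappa|dw|^2.\tag{3}$$
In terms of the connection $D$ of a fixed metric on $\Sigma$, this has the form
$$X[w]=-a^{ij}(x,w)D_iD_jw+b(x,w,dw),\tag{4}$$
where $a=2h^{-1}$ and $b$ is a quadratic polynomial in $dw$ with coefficients smooth on $N$.

Two facts will be used repeatedly. If cuts $w_n$ are bounded in $W^{2,q}$ and converge to a cut $w$ in $C^1$, then $X[w_n]\to X[w]$ weakly in $L^q$, by (4). Also, the first and second derivatives of two cuts agree almost everywhere on the set where the cuts differ by a given constant.

*Definition.* A cut is *mean convex* if $X>0$, *weakly mean convex* if $X\ge0$, and *marginal* if $X=0$, almost everywhere in each case. The *hull* $\hat w$ of a cut $w$ is the least weakly mean convex cut with $\hat w\ge w$. The *contact set* is $K=\{x:\hat w(x)=w(x)\}$.

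The operator (4) has no comparison principle in general, so existence of the hull requires an argument. The necessary elliptic theory [16] is collected first.

*Elliptic lemma.* Let $v\in W^{2,q}(\Sigma)$, and let $A^{ij}$ be measurable, with eigenvalues between $1/C_0$ and $C_0$. In (i) and (ii), suppose that $|v|\le C_0$ and $|A^{ij}D_iD_jv|\le C_0|dv|^2+f$.

(i) A Hölder norm of $v$ is bounded in terms of $C_0$ and $\|f\|_q$.

(ii) If $v$ and $A$ have a given modulus of continuity, then
$$\|v\|_{2,q}+\|dv\|_{2q}^2\le C(1+\|f\|_q),\tag{5}$$
where $C$ depends on $C_0$ and the modulus, but not on $f$.

(iii) If $v$ has a local maximum at $x_0$, then $A^{ij}D_iD_jv\ge c-|x-x_0|G$ cannot hold almost everywhere near $x_0$ with a constant $c>0$ and $G\in L^2$.

*Proof.* (i) Let $m$ and $M$ be the extreme values of $v$ on a coordinate disc $B_{2\delta}$. For large $\lambda$, the functions $z=1-e^{-\lambda(v-m)}$ and $z=1-e^{-\lambda(M-v)}$ satisfy $A^{ij}\partial_i\partial_jz\le C(1+|f|)$. They are comparable with $v-m$ and $M-v$. Adding their weak Harnack inequalities [16, Theorem 9.22] gives $\mathrm{osc}_{B_\delta}v\le c\,\mathrm{osc}_{B_{2\delta}}v+C\delta$ with $c<1$, which iterates to a Hölder bound.

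(ii) The $L^q$ estimate [16, Theorem 9.11] gives $\|v\|_{2,q}\le C(1+\|f\|_q+\|dv\|^2_{2q})$. Integration by parts gives $\|dz\|_{2q}^2\le C\|z\|_\infty\|D^2z\|_q$. Apply this to the difference between $v$ and a mollification of $v$. It yields $\|dv\|_{2q}^2\le\epsilon\|D^2v\|_q+C_\epsilon$ for any $\epsilon>0$, so the gradient term can be absorbed.

(iii) In coordinates centred at $x_0$, put $z=v-v(x_0)+\epsilon(\delta^2-|x|^2)$. For fixed small $\epsilon$ and all small $\delta$, one has $A^{ij}\partial_i\partial_jz\ge-\delta|G|$ in $B_\delta$, and $z\le0$ on its boundary. The Aleksandrov estimate [16, Theorem 9.1] gives $\epsilon\delta^2\le C\delta^2\|G\|_{L^2(B_\delta)}$, which fails for small $\delta$. ∎

By (i) and (ii), cuts lying in a compact part of $N$, with $X$ bounded in $L^q$, are bounded in $W^{2,q}$ and so precompact in $C^1$.

*Hull theorem.* A cut $w$ has a hull whenever some weakly mean convex cut lies on or outside it. The hull is smooth and marginal off the contact set, and $X[\hat w]=X[w]$ almost everywhere on the contact set.

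*Proof.* Call a cut $v$ a *solution* if
$$v\ge w,\qquad X[v]\ge0,\qquad X[v]=0\ \text{ where }v>w.\tag{6}$$
Then $X[v]=X[w]$ almost everywhere on $\{v=w\}$, so that
$$0\le X[v]\le X[w]_+,\tag{7}$$
and $v$ is smooth on $\{v>w\}$ by Schauder theory. The main step is to find a solution below $\overline w=\min(w_1,w_2)$, for any two weakly mean convex cuts $w_1,w_2\ge w$. This uses a penalisation of the type of Lewy & Stampacchia [17].

For small $\epsilon>0$, put
$$\underline w=w-\epsilon,\quad f=X[\underline w]_+,\quad \beta(v)=\min\big(1,(w-v)_+/\epsilon\big),\quad \Pi v=\max\big(\underline w,\min(v,\overline w)\big),$$
and consider, for $0\le\lambda\le1$,
$$-a^{ij}(x,\Pi v)D_iD_jv+v=\lambda\big(\Pi v-b(x,\Pi v,dv)+f\beta(v)\big).\tag{8}$$
The term $f\beta(v)$ is non-negative and vanishes where $v\ge w$. So part (iii) of the lemma bounds the maximum and minimum of $v$, and parts (i) and (ii) then bound $v$ in $W^{2,q}$, uniformly in $\lambda$. Inserting a given $C^1$ function into $a^{ij}$ and the right-hand side, and solving the resulting linear equation, defines a compact continuous map of $C^1$. The Leray-Schauder theorem [16, Theorem 11.3] therefore provides a function $v$ satisfying (8) with $\lambda=1$.

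Suppose that $v-\overline w$ has a positive maximum $m$ at $x_0$, where $\overline w(x_0)=w_1(x_0)$, say. Then $v-w_1$ is also maximal at $x_0$, and $dv=dw_1$ there. Nearby, $\Pi v=\overline w$ and $\beta(v)=0$. Subtracting $X[w_1]\ge0$ from (8) gives, near $x_0$,
$$a^{ij}(x,\overline w)D_iD_j(v-w_1)\ge\tfrac12m-C|x-x_0|\,|D^2w_1|,$$
contradicting (iii). Likewise, near a positive maximum $m$ of $\underline w-v$, one has $\Pi v=\underline w$ and $\beta(v)=1$. Then $f\ge X[\underline w]$ gives $a^{ij}(x,\underline w)D_iD_j(\underline w-v)\ge\frac12m$, again a contradiction.

Thus $\underline w\le v\le\overline w$, and (8) reduces to $X[v]=f\beta(v)$. As $\epsilon\to0$ these cuts remain bounded in $W^{2,q}$, and any $C^1$ limit is a solution below $\overline w$.

Now fix $w_1$. By (7), the solutions below $w_1$ form a non-empty compact subset of $C^1$. Choose $\hat w$ among them to minimise $\int v\,d\mu$. For any weakly mean convex $w_2\ge w$, there is a solution below $\min(\hat w,w_2)$, and by minimality it equals $\hat w$. Hence $\hat w\le w_2$. ∎

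It follows from the definition that $w\le w'$ implies $\hat w\le\hat w'$, and that a weakly mean convex cut is its own hull.

## III. Variation of the hull energy

The Hawking energy [3] of a cut with area $A$ is
$$E=\sqrt{\frac A{16\pi}}\left(1-\gamma-\frac W{16\pi}\right),\qquad W=\int X\,dA.\tag{9}$$

*Definition.* The *hull energy* of a cut $w$ with contact set $K$ is
$$\hat E(w)=\sqrt{\frac{A(w)}{16\pi}}\left(1-\gamma-\frac1{16\pi}\int_KX[w]\,dA\right)=\sqrt{\frac{A(w)}{A(\hat w)}}\;E(\hat w).\tag{10}$$

The two expressions agree by the hull theorem. For a weakly mean convex cut, $\hat E=E$.

Consider a path of cuts $w_\tau$ with velocity $\phi=\partial_\tau w_\tau>0$. The normals $L=\phi l$ and $k/\phi$ have expansions $\phi$ and $\tilde\theta=-X/\phi$, and twist $\eta_\phi=\eta+d\log\phi$. With $\nabla_LL=\nu L$, the focussing equations [5,15] are
$$\partial_\tau\phi=\nu\phi-(\tfrac12+\kappa)\phi^2,\tag{11a}$$
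$$\partial_\tau\tilde\theta=-(\nu+\phi)\tilde\theta-\mathcal R+2\,\mathrm{div}\,\eta_\phi+2|\eta_\phi|^2+8\pi T(l,k).\tag{11b}$$
Combine these with $\partial_\tau dA=\phi\,dA$ and divide by $\phi$ before integrating. The Gauss-Bonnet and divergence theorems then give
$$\int\frac1\phi\,\partial_\tau(X\,dA)=8\pi(1-\gamma)-\int\Big((\tfrac12+\kappa)X+2|\eta_\phi|^2+8\pi T(l,k)\Big)dA.\tag{12}$$
By (2) and (4), both sides are continuous in $(w,\phi)\in W^{2,q}\times W^{2,q}$, so (12) extends from smooth cuts to all cuts.

*Comparison theorem.* Let $w_1<w_2$ be any two weakly mean convex cuts, and let $J=e^{w_2-w_1}$ be the ratio of their area elements. Then
$$\int_{w_2}\frac{X\,dA}{1-J^{-1/2}}\le16\pi(1-\gamma)+\int_{w_1}\frac{X\,dA}{J^{1/2}-1}.\tag{13}$$
In particular, $E(w_2)\ge E(w_1)$ if $J$ is constant.

*Proof.* Join the cuts by the path $v_\tau$, $0\le\tau\le1$, for which $\tau$ is an affine parameter on each generator. Then $\nu=0$, and (11a) and (12) give the identity of [13–15]:
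$$\frac d{d\tau}\int\frac X\phi\,dA=8\pi(1-\gamma)-\int\big(2|\eta_\phi|^2+8\pi T(l,k)\big)dA\le8\pi(1-\gamma).\tag{14}$$
No sign of $X$ is involved here. Next put $y=e^{(v_\tau-w_1)/2}$, so that $\phi=2y'/y$. By (11a), $y''=-\frac12\kappa\phi^2y\le0$. Since $y(0)=1$ and $y(1)=J^{1/2}$, concavity gives $y'(0)\ge J^{1/2}-1\ge y'(1)$, that is,
$$\phi(0)\ge2(J^{1/2}-1),\qquad 0<\phi(1)\le2(1-J^{-1/2}).$$
Integrating (14) and using $X\ge0$ at the two ends gives (13). For constant $J$, this rearranges to $J^{1/2}\big(16\pi(1-\gamma)-W(w_2)\big)\ge16\pi(1-\gamma)-W(w_1)$. ∎

So mean convexity is needed only on the first and last leaves. The hull removes it there as well. The ratio $J$ between two hulls is not constant, but it departs from a constant in the favourable direction on each contact set.

*Monotonicity theorem.* Let $w+s$, $s_1\le s\le s_2$, be any uniformly expanding foliation whose last leaf has a hull. Then:

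(i) The hull energy $\hat E(w+s)$ is non-decreasing in $s$.

(ii) With $K_s$ the contact set of the leaf $w+s$, and all quantities evaluated on that leaf,
$$\hat E(w+s_2)-\hat E(w+s_1)\ge\frac1{16\pi}\int_{s_1}^{s_2}ds\,\sqrt{\frac A{16\pi}}\int_{K_s}\Big(\kappa X+2|\eta|^2+8\pi T(l,k)\Big)dA,\tag{15}$$
where each term of the integrand is non-negative.

*Proof.* (i) Let $v_s$ be the hull of $w+s$, and put $W_s=W(v_s)$. For $t>0$, let $p=v_{s+t}-v_s\ge0$. Each hull lies on or outside its own leaf, and touches it on the contact set. Hence
$$p\ge t\ \text{ on }K_s,\qquad p\le t\ \text{ on }K_{s+t}.\tag{16}$$

Either $p>0$ everywhere or $p\equiv0$. Indeed, a zero of $p$ is not in $K_s$, so near it $v_s$ is smooth and $X[v_s]=0\le X[v_{s+t}]$. By (4), $p$ is there a non-negative supersolution of a linear elliptic equation with bounded coefficients. It vanishes nearby by the strong maximum principle [16, Theorem 9.6], and $\Sigma$ is connected.

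Suppose that $p>0$, and apply (13) to $v_s<v_{s+t}$, with $J=e^p$. The left-hand integrand is supported in $K_{s+t}$, where $J\le e^t$. The right-hand integrand is supported in $K_s$, where $J\ge e^t$. Therefore
$$\frac{W_{s+t}}{1-e^{-t/2}}\le16\pi(1-\gamma)+\frac{W_s}{e^{t/2}-1},$$
which is equivalent to $\hat E(w+s+t)\ge\hat E(w+s)$.

Suppose instead that $p\equiv0$. Then $K_s$ is empty, $v_s$ is smooth and marginal, and $W_s=W_{s+t}=0$. It suffices to show that $\gamma\le1$, which follows as in Hawking's topology theorem [18]. The linearisation of $X$ at $v_s$ is a scalar second-order elliptic operator, so it has a positive eigenfunction $\phi$ with real eigenvalue $\lambda$ [19]. If $\lambda<0$, then for small $\epsilon>0$ the cut $v_s-\epsilon\phi$ is mean convex and still outside $w+s$, contradicting the definition of the hull. So $\lambda\ge0$, and (12) gives $0\le\lambda A(v_s)\le8\pi(1-\gamma)$.

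(ii) When $p>0$, (16) and the signs and supports of $X$ imply
$$W_{s+t}-W_s\le t\int\frac1p\Big(X\,dA\big|_{v_{s+t}}-X\,dA\big|_{v_s}\Big).$$
Evaluate the right-hand side by integrating (12) along the path $v_s+\tau p$, which has $\phi=p$. On $K_s\cap K_{s+t}$ both hulls have gradient $dw$, so $dp=0$ there. Discarding non-negative terms elsewhere gives
$$\frac{W_{s+t}-W_s}t\le8\pi(1-\gamma)-\int_0^1d\tau\left[\int(\tfrac12+\kappa)X\,dA+\int_{K_s\cap K_{s+t}}\big(2|\eta|^2+8\pi T(l,k)\big)dA\right]_{v_s+\tau p}.\tag{17}$$
When $p\equiv0$, this reads $0\le8\pi(1-\gamma)$ and so remains true.

By (7), the cuts $v_s$ are bounded in $W^{2,q}$. They are monotone in $s$, so they are continuous in $C^1$ except at countably many $s$. The set $\{(s,x):x\in K_s\}$ is measurable. By continuity of translation in $L^1$, there is therefore a sequence $t\to0$ along which $\mu(K_s\setminus K_{s+t})\to0$ for almost every $s$. Also, $W_s$ is differentiable almost everywhere, by (i).

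Take the limit of (17) along this sequence, using the weak convergence of $X$ and the uniform convergence of the quantities (2). For almost every $s$,
$$\frac{dW_s}{ds}\le8\pi(1-\gamma)-\tfrac12W_s-\int_{K_s}\big(\kappa X+2|\eta|^2+8\pi T(l,k)\big)dA.$$
By (10), $d\hat E/ds$ is thus at least the $s$-integrand of (15). The increment of a non-decreasing function is at least the integral of its derivative, which proves (15). The signs follow from (1) and from $X\ge0$ on $K_s$. ∎

If every leaf is mean convex, then $K_s=\Sigma$, and (12) with $\phi=1$ shows that (15) is an equality. This is Hayward's formula [5]. For past-pointing $l$, the inequality (15) describes the loss of energy towards the future along an ingoing null hypersurface, which is the case that quasi-localises the Bondi-Sachs formula.

*Positivity theorem.* (i) If $N$ issues from a regular point as part of its light cone, then $E\ge0$ for every weakly mean convex cut, and $\hat E\ge0$ for every cut with a hull.

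(ii) Let $w_0$ be a marginal spherical cut with area $A_0$. Then $E>0$ for every weakly mean convex cut $w>w_0$. Moreover, whenever $s\ge0$ and $w_0+s$ has a hull $v_s$,
$$E(v_s)\ge\hat E(w_0+s)\ge\sqrt{A_0/16\pi}.\tag{18}$$

*Proof.* (i) In (13), let $w_1$ be a small sphere at constant affine distance from the vertex, normalised by an observer there. It is mean convex, and as it shrinks, $W(w_1)\to16\pi$ and $J\to\infty$ uniformly. Hence $W(w_2)\le16\pi$. The statement for $\hat E$ follows from (10).

(ii) Here (13) gives $W(w)\le16\pi\big(1-(\max J)^{-1/2}\big)<16\pi$. The inequalities (18) follow from (10) and the monotonicity theorem. ∎

Unlike the positivity theorem of [5], this does not require a mean convex foliation connecting the surface to the point or marginal surface.

## IV. Weak uniformly expanding flows

The previous section kept the foliation and modified the energy. Alternatively, one may keep the Hawking energy and modify the foliation, letting the surface move faster wherever it would otherwise lose mean convexity. Formally, the equation is
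$$\min\big(\partial_sw_s-1,\ X[w_s]\big)=0.\tag{19}$$

*Definition.* A family of weakly mean convex cuts $w_s$, $s\ge0$, is *admissible* if $w_s-s$ is non-decreasing in $s$. The *weak uniformly expanding flow* of a weakly mean convex cut $w$ is the least admissible family with $w_0\ge w$.

Such a flow is unique by definition. It is allowed to jump.

*Existence theorem.* Let $w$ be weakly mean convex, and suppose that some admissible family $\overline w_s$ with $\overline w_0\ge w$ exists on an interval $I=[0,s_*]$ or $[0,\infty)$. Then the weak flow $w_s$ exists on $I$, starts at $w$, and is locally bounded in $W^{2,q}$. Moreover:

(i) The quantities $e^{-s}A(w_s)$ and $e^{s/2}\big(16\pi(1-\gamma)-W(w_s)\big)$ are non-decreasing. Hence the Hawking energy is non-decreasing from any time at which it is non-negative.

(ii) One has $w_s=w+s$ for as long as the latter cuts remain weakly mean convex.

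(iii) Equation (19) holds in the following sense. For $s<s'$ in a compact part of $I$, the $L^q$ norm of $X[w_{s'}]$ over the set $\{w_{s'}-w_s>s'-s\}$ is at most $C(s'-s)$.

*Proof.* For a partition $0=s_0<\dots<s_n=s$ with steps $t_j=s_j-s_{j-1}$, let $v_0=w$, and let $v_j$ be the hull of $v_{j-1}+t_j$. By induction these hulls exist, and
$$w+s_j\le v_j\le\overline w_{s_j}\tag{20}$$
for every admissible $\overline w$ with $\overline w_0\ge w$. Since the hull preserves order, refining the partition does not decrease $v_n$. Estimates independent of the partition are needed, for $s$ in a compact part of $I$. By (20), all the cuts concerned lie in a compact part of $N$.

Fix $j$. For each $x$, let $i=i(x)\le j$ be the last step at which $v_i(x)>v_{i-1}(x)+t_i$, with $i=0$ if there is none. On the set where $i$ takes a given value, $v_j-v_i$ is constant, so the derivatives of $v_j$ and $v_i$ agree almost everywhere. On this set $X[v_i]$ equals $0$ if $i>0$, and $X[w]$ if $i=0$. Hence, by (4),
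$$\big|a(x,v_{i(x)}(x))\cdot D^2v_j\big|\le C(1+|dv_j|^2)+|X[w]|.$$
The coefficients are measurable and uniformly elliptic. So part (i) of the elliptic lemma gives a uniform Hölder bound for the $v_j$.

With this modulus of continuity, (5) applies to (4) with a uniform constant:
$$\|v_j\|_{2,q}+\|dv_j\|^2_{2q}\le C\big(1+\|X[v_j]\|_q\big).\tag{21}$$
Equation (4) also gives
$$|X[v+t]-X[v]|\le Ct\,\big(1+|D^2v|+|dv|^2\big).\tag{22}$$
Combining (7), (21) and (22),
$$1+\|X[v_j]\|_q\le(1+Ct_j)\big(1+\|X[v_{j-1}]\|_q\big).$$
Iterating and using (21) bounds $v_j$ in $W^{2,q}$, independently of the partition.

The final cuts $v_n$ thus form an increasing net in a compact subset of $C^1$. Under refinement they converge to a weakly mean convex cut $w_s$. For $s<s'$, it suffices to use partitions of $[0,s']$ containing $s$. Then $w_{s'}\ge w_s+s'-s$ follows in the limit, so the family is admissible. By (20), it is the least one.

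(i) The statement about area is immediate from admissibility. At each step, the monotonicity theorem gives $\hat E(v_{j-1}+t_j)\ge E(v_{j-1})$, that is,
$$e^{t_j/2}\big(16\pi(1-\gamma)-W(v_j)\big)\ge16\pi(1-\gamma)-W(v_{j-1}).$$
Chain these inequalities from $s$ to $s'$ and pass to the limit. By (9), $E$ is a positive constant times the square root of the first monotone quantity times the second.

(ii) In this case every hull operation is trivial.

(iii) Take a compact subset of the stated open set. For all sufficiently refined partitions of $[0,s']$ containing $s$, the last step $i(x)$ satisfies $s_{i(x)}>s$ throughout this subset. There $X[v_i]=0$, so (22) gives $X[v_n]\le C(s'-s)(1+|D^2v_n|+|dv_n|^2)$. Now use the uniform bounds and the weak lower semicontinuity of the norm, and exhaust the open set. ∎

In particular, every leaf of the weak flow from a marginal sphere satisfies the Penrose-Gibbons inequality $E\ge\sqrt{A_0/16\pi}$.

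## V. Bondi-Sachs energy as a limit of hull energy

Suppose that $N$ has spherical cuts and extends to null infinity. Its expansion is then positive near infinity, and hence everywhere by (11a), so that assumption is automatic. A Bondi frame determines a luminosity distance $r$ on all of $N$ by $dA=r^2d\Omega$, where $d\Omega$ is the area element of the unit sphere. The *luminosity spheres* $S_r$ form a uniformly expanding foliation, with $s=2\log r$.

The only asymptotic condition required is that, on these spheres,
$$r^2X=4-8\,\mathfrak m(x)\,r^{-1}+o(r^{-1})\tag{23}$$
uniformly, with $\mathfrak m$ continuous. This holds under the usual conditions [1–2]. Indeed, for the Bondi-Sachs metric
$$g=-e^{2B}\big(Vr^{-1}d\xi^2+2\,d\xi\,dr\big)+h_{ij}(dx^i-U^id\xi)(dx^j-U^jd\xi)$$
one has $r^2X=4e^{-2B}(V/r-r\,\mathrm{div}\,U)$. Here $B=O(r^{-2})$, $V=r-2M+o(1)$, and $r^2\,\mathrm{div}\,U$ converges. So $\mathfrak m$ differs from the mass aspect $M$ by a term of zero mean, and the Bondi-Sachs energy is
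$$E_\infty=\frac1{4\pi}\int\mathfrak m\,d\Omega=\lim_{r\to\infty}E(S_r).\tag{24}$$

*Asymptotic theorem.* Assume (23).

(i) Every cut has a hull. The weak flow of every weakly mean convex cut exists for all $s\ge0$ and tends to infinity.

(ii) The hull energy $\hat E(S_r)$ is non-decreasing over the whole range in which $S_r$ is a cut, and tends to $E_\infty$. The difference $E_\infty-\hat E(S_r)$ is at least the flux (15) outside $S_r$.

(iii) Every weakly mean convex cut $S$ satisfies
$$E_\infty\ge\frac1{8\pi}\int_Sr\left(1-\tfrac14r^2X\right)d\Omega.\tag{25}$$
For a luminosity sphere, this reads $E(S_r)\le E_\infty$.

*Proof.* By (23), $S_R$ is mean convex for all large $R$. These spheres enclose any given cut and form an admissible family, so (i) follows from the hull and existence theorems. They are their own hulls, so (ii) follows from the monotonicity theorem and (24).

For (iii), apply (13) to $S$ and $S_R$, with $J^{1/2}=R/r$ and $r$ evaluated on $S$. By (23), this gives
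$$16\pi+\frac1R\left(4\int_Sr\,d\Omega-32\pi E_\infty\right)\le16\pi+\frac1R\int_Sr^3X\,d\Omega+o(R^{-1}).$$
Now let $R\to\infty$. ∎

Part (iii) is close to the estimates of [13–15], and could also be extracted from Bergqvist's monotone quantity. On a regular light cone, part (ii) and the positivity theorem give $0\le\hat E(S_r)\le E_\infty$. This refines the positivity of $E_\infty$ for light cones, proved directly by Chruściel & Paetz [20], by supplying a monotone energy all the way from the vertex.

## VI. Examples

First, a uniformly expanding foliation can lose mean convexity in an arbitrarily weak static field. Take
$$g=-(1-2m/r)\,d\xi^2-2\,d\xi\,dr+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad m'(r)=\frac{\epsilon r^2}{(1+r^2)^2},\quad m(0)=0.$$
The centre is regular, and the dominant energy condition holds because $|rm''|\le2m'$. The function $2m/r$ tends to zero at both ends, and its maximum $c$ lies in $(0,1)$ for small $\epsilon>0$. On a cone of constant $\xi$ one has $\kappa=0$ and $\eta_0=0$. For the uniformly expanding cuts $r=e^{s/2+\delta\cos\vartheta}$, equation (3) gives
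$$X=4r^{-2}\big(1+2\delta\cos\vartheta-2m/r\big).\tag{26}$$
Choose $0<1-2\delta<c$. The leaves are then mean convex near the vertex and near infinity, but not when their south pole crosses the maximum of $2m/r$. The hypothesis of [5–6] fails on this foliation, whereas the results above apply.

Secondly, the unmodified Hawking energy can decrease. Let $N$ be the outgoing light front of a non-spherical ellipsoid in flat space-time, with principal radii $R_1,R_2$. After time $t$,
$$r^2=(t+R_1)(t+R_2),\qquad \kappa=\frac12\left(\frac{R_1-R_2}{2t+R_1+R_2}\right)^2=O(r^{-2}).$$
Take $u=2\log r$ and $w_n=n^{-1/2}\zeta\sin nx^1$, where $\zeta\ne0$ is a smooth function supported in a coordinate patch on which $R_1\ne R_2$. Integrating (3) gives, for each sufficiently large $s$,
$$\lim_{n\to\infty}\frac{E(w_n+s)}n=\frac r{32\pi}\int_{S_r}\kappa\,\zeta^2h^{11}\,dA,\qquad r=e^{s/2}.\tag{27}$$
The right-hand side is positive, but is $O(r^{-1})$ because $h^{11}dA$ is bounded. So there are $s_1<s_2$ with $E(w_n+s_2)<E(w_n+s_1)$ for all large $n$. The hull energy is non-decreasing along the same foliations.

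## VII. Conclusion

On an expanding null hypersurface, mean convexity of the leaves can be dropped from the monotonicity theorem for uniformly expanding foliations. It is enough for one weakly mean convex cut to lie outside the region of interest. The energy and its flux are then counted on the part of each leaf which touches its hull. Alternatively, the Hawking energy can be retained and the leaves allowed to jump. The resulting flow reaches infinity on any smooth asymptotically flat null hypersurface, however large the shear or the matter content. This establishes a weak, null counterpart of the convexity conjecture of [5]. It also supplies the global existence step of the programme of [6] in the null case.

Some limitations should be stated. Nothing has been proved about spatial foliations, and the null hypersurface must be free of caustics. The hull energy depends on the geometry of $N$ outside the cut, so it is less local than the Hawking energy when the two differ. Like the Hawking energy, it need not vanish in flat space-time.

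Finally, the weak flow from a marginal sphere need not become round, so its limiting energy need not be $E_\infty$. The same difficulty affects the affine foliations of [15]. The present results give the Penrose inequality for $E_\infty$ when the marginal sphere is a luminosity sphere, but not in general. Proofs of the Penrose inequality for asymptotically flat data, and for a class of hyperboloidal data, have recently been announced [21]. Those statements concern the total energy, and are not used here. The results above describe how energy accumulates at finite distance, and those of Sections II–IV require no asymptotic region.
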